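\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}

\title{A short proof of the reverse Sidorenko inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sah, Sawhney, Stoner, and Zhao showed that
\[
\hom(G,H)\le\prod_{uv\in E(G)}\hom(K_{d_u,d_v},H)^{1/(d_ud_v)}
\]
whenever $H$ is a weighted graph and $G$ is triangle-free with no isolated vertices. We give a one-page proof of this inequality in its general form, in which each edge of $G$ carries its own function. After a change of measure at one vertex, the inductive step needs only Jensen's inequality and a single application of H\"older's inequality. The same change of measure gives short proofs of their theorems on graph colorings and on positive semidefinite models.
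\end{abstract}

\maketitle

\section{Introduction}

\subsection{Counting graph homomorphisms}

Let $\hom(G,H)$ be the number of homomorphisms from a simple graph $G$ to a graph $H$, which may have loops. Suitable choices of $H$ count the independent sets or the proper $q$-colorings of $G$. If $H$ has nonnegative vertex and edge weights, then $\hom(G,H)$ is the partition function of a spin model. We write $d_v$ for the degree of a vertex $v$ of $G$ and $N(v)$ for its neighborhood.

\begin{question}
How large can $\hom(G,H)$ be, given $H$ and the degrees at the two ends of each edge of $G$?
\end{question}

For independent sets in $d$-regular graphs, Kahn~\cite{Kahn} (for bipartite $G$) and Zhao~\cite{Zhao} (for all $G$) showed that disjoint unions of copies of $K_{d,d}$ are extremal. Galvin and Tetali~\cite{GT} extended Kahn's theorem to every $H$. Sah, Sawhney, Stoner, and Zhao then handled independent sets in irregular graphs~\cite{SSSZ1}, and went on to prove the following \emph{reverse Sidorenko inequality}. Its regular case had been conjectured by Cohen, Csikv\'ari, Perkins, and Tetali~\cite{CCPT}.

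\begin{theorem}[{\cite[Theorem 1.9]{SSSZ}}]\label{thm:hom}
If $G$ is triangle-free and has no isolated vertices, then every weighted graph $H$ satisfies
\begin{equation}\label{eq:hom}
\hom(G,H)\le\prod_{uv\in E(G)}\hom(K_{d_u,d_v},H)^{1/(d_ud_v)}.
\end{equation}
\end{theorem}

The purpose of this paper is to give a simpler proof.

\subsection{The graphical Brascamp--Lieb inequality}

We prove the theorem in the most general form given in \cite{SSSZ}. Throughout, measures are $\sigma$-finite, functions are measurable and nonnegative, and $|\mu|$ is the total mass of a measure $\mu$.

\begin{definition}
For a function $f$ on a product $(\Omega_1,\mu)\times(\Omega_2,\nu)$ of measure spaces and integers $a,b\ge1$, let
\[
\|f\|_{K_{a,b}(\mu,\nu)}:=\Bigl(\int\prod_{i=1}^a\prod_{j=1}^b f(x_i,y_j)\,d\mu^{\otimes a}(\bm x)\,d\nu^{\otimes b}(\bm y)\Bigr)^{1/(ab)}.
\]
We omit the measures when they are clear.
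\end{definition}

Give each vertex $v$ of $G=(V,E)$ a measure space $(\Omega_v,\mu_v)$, and each edge $uv$ a function $f_{uv}$ on $\Omega_u\times\Omega_v$, with $f_{vu}(y,x)=f_{uv}(x,y)$. Define the \emph{partition function} and the \emph{biclique factors} by
\[
Z:=\int\prod_{uv\in E}f_{uv}(x_u,x_v)\prod_{v\in V}d\mu_v(x_v),
\qquad
B_{uv}:=\|f_{uv}\|_{K_{d_v,d_u}(\mu_u,\mu_v)}=B_{vu}.
\]

\begin{theorem}[{\cite[Theorem 1.12]{SSSZ}}]\label{thm:main}
If $G$ is triangle-free and has no isolated vertices, then
\[
Z\le\prod_{e\in E}B_e.
\]
\end{theorem}

Theorem~\ref{thm:hom} is the case in which every $\mu_v$ is given by the vertex weights of $H$ and every $f_{uv}$ by its edge weights.

\subsection{Colorings and positive semidefinite models}

Our method also proves the two companion results of \cite{SSSZ}, in which $G$ may contain triangles. In both, the $\mu_v$ are arbitrary finite measures on one finite set $\Omega$ of \emph{colors}, and all edges carry the same symmetric function $H\colon\Omega\times\Omega\to\RR_{\ge0}$.

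\begin{theorem}\label{thm:color}
Suppose that $H$ is $\{0,1\}$-valued and that $H(x,y)=1$ whenever $x\ne y$. Then $Z\le\prod_{e\in E}B_e$ for every graph $G$ with no isolated vertices.
\end{theorem}

When each $\mu_v$ is counting measure on a list of colors, this is \cite[Theorem 4.1]{SSSZ}. In particular, \eqref{eq:hom} holds for $H=K_q$ and all such $G$.

Let $h_t(\mu)$ denote the partition function of the clique $K_t$ with the measure $\mu$ at every vertex.

\begin{theorem}[{\cite[Theorems 1.14 and 5.1]{SSSZ}}]\label{thm:clique}
If $H$ is positive semidefinite, then every graph $G$ satisfies $Z\le\prod_{v\in V}h_{d_v+1}(\mu_v)^{1/(d_v+1)}$.
\end{theorem}

\subsection{Relation to previous work}

The only earlier proof of Theorem~\ref{thm:main} that we know is the original one. Entropy proofs are known for regular bipartite graphs~\cite{Kahn,GT} and, in the case of independent sets, for bipartite graphs that are regular on one side~\cite{Sason}.

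We keep the induction of \cite{SSSZ}, which goes back to \cite{GZ,SSSZ1}: fix the color of a vertex $w$ of maximum degree $\Delta$, and apply the theorem to $G-w$. The difficulty lies in integrating the resulting product over the color of $w$. In \cite{SSSZ} the product is split by H\"older's inequality, which leaves biclique counts raised to fractional powers $\Delta/d_u$. These are placed in a three-parameter family of integrals, whose log-convexity is deduced from two mixed-norm inequalities \cite[Lemmas 3.1--3.3]{SSSZ}.

We need none of these steps. We first change the measure at $w$ so that the conditional partition function \emph{does not depend on the color of $w$}. Each factor of the product may then be replaced by its own mean, and the fractional powers never arise. For colorings, the argument also dispenses with the correlation inequalities for symmetric polynomials in \cite[Section 4.2]{SSSZ}.

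Tilting to the Gibbs marginal is a standard device. It underlies the entropy method and the duality between entropy and Brascamp--Lieb inequalities~\cite{CC}. It does for the whole product what $L^p$ duality, suggested by Sra, does for a single factor in \cite[Lemma 3.1]{SSSZ}. Jensen's inequality for the logarithm was applied to Sidorenko's conjecture by Li and Szegedy~\cite{LS}. Recently, Lee and Seo~\cite{LeeSeo} proved lower bounds for antiferromagnetic models by combining the same induction with the Gibbs variational formula and a monotonicity in the clique size. Our Section~\ref{sec:clique} has a similar outline.

\subsection*{Organization}
Section~\ref{sec:toy} shows the change of measure in a small example. Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main} and can be read by itself. Sections~\ref{sec:color} and~\ref{sec:clique} prove Theorems~\ref{thm:color} and~\ref{thm:clique}. No result of \cite{SSSZ} is assumed.

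\section{A toy calculation}\label{sec:toy}

Let $G$ be the path with three edges. Once its two leaves are integrated out, Theorem~\ref{thm:main} becomes the familiar bound
\[
Z=\int \ell(x)f(x,y)g(y)\,d\mu(x)\,d\nu(y)\le\|\ell\|_2\,\|f\|_{K_{2,2}}\,\|g\|_2.
\]
Suppose for simplicity that the spaces are finite and all weights are positive. Put $p(x)=\int f(x,y)g(y)\,d\nu(y)$. For any function $\rho(x)>0$, replacing $(\mu,\ell,f)$ by $(\rho\mu,\rho^{-1/2}\ell,\rho^{-1/2}f)$ preserves both sides. The choice $\rho=\ell p/Z$ makes $\mu$ a probability measure and makes $\ell p$ identically equal to $Z$. Hence
\[
\log Z=\EE\log\ell+\EE\log p\le\log\EE\ell+\log\EE p,
\]
and the two factors have been separated. Now $\EE\ell\le\|\ell\|_2$, while
\[
\EE p\le\|\EE_x f(x,\cdot)\|_2\,\|g\|_2=\|f\|_{K_{2,1}}\|g\|_2\le\|f\|_{K_{2,2}}\|g\|_2.
\]
The last inequality holds because $\mu$ is a probability measure; see \eqref{eq:mono} below. The general proof follows the same steps.

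\section{Triangle-free graphs}\label{sec:main}

\subsection{Preliminary inequalities}

Integrating over the $y_j$ first shows that
\begin{equation}\label{eq:oneside}
\|f\|_{K_{a,b}(\mu,\nu)}^a=\Bigl\|\int\prod_{i=1}^a f(x_i,y)\,d\nu(y)\Bigr\|_{L^b(\mu^{\otimes a})}.
\end{equation}
On a probability space, $L^b$ norms increase with $b$. Therefore
\begin{equation}\label{eq:mono}
\|f\|_{K_{a,b}(\mu,\nu)}\text{ is nondecreasing in $b$ if }|\mu|=1.
\end{equation}
Both statements also hold with the two sides of $K_{a,b}$ exchanged.

\begin{lemma}\label{lem:jensen}
Let $A_1,\dots,A_k\ge0$ be integrable functions on a probability space, and let $\theta_1,\dots,\theta_k>0$. If a constant $Z>0$ satisfies $Z\le\prod_iA_i(x)^{\theta_i}$ for all $x$, then $Z\le\prod_i(\EE A_i)^{\theta_i}$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $\log Z\le\sum_i\theta_i\,\EE\log A_i\le\sum_i\theta_i\log\EE A_i$.
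\end{proof}

\begin{lemma}[Local inequality]\label{lem:local}
Let $f$ be a function on $(\Omega_1,\mu)\times(\Omega_2,\nu)$, where $|\mu|=1$, and let $\nu_x$ be the measure $f(x,\cdot)\nu$. For integers $b\ge1$ and $1\le c\le\Delta$, and any function $g$ on $\Omega_2^c$,
\[
\EE_{x\sim\mu}\int g^{b-1}\,d\nu_x^{\otimes c}\le\|f\|_{K_{b,\Delta}}^c\,\|g\|_{L^b(\nu^{\otimes c})}^{b-1}.
\]
\end{lemma}

\begin{proof}
Let $\phi(\bm y)=\EE_x\prod_{j=1}^cf(x,y_j)$. The left side equals $\int\phi\,g^{b-1}\,d\nu^{\otimes c}$, which is at most $\|\phi\|_b\|g\|_b^{b-1}$ by H\"older's inequality. By \eqref{eq:oneside} and \eqref{eq:mono}, $\|\phi\|_b=\|f\|_{K_{b,c}}^c\le\|f\|_{K_{b,\Delta}}^c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We use induction on $|V|$, the case $V=\emptyset$ being trivial. By monotone convergence we may assume that the measures are finite and the functions are bounded, so that $Z$ and all the $B_e$ are finite. We may also assume that $Z>0$. Let $w$ be a vertex of maximum degree $\Delta$. Let $Z(x)$ be the integral over all the other variables when $x_w=x$, so that $Z=\int Z(x)\,d\mu_w(x)$.

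\smallskip
\noindent\textbf{Change of measure.}
Put $\rho(x)=Z(x)/Z$. Discard the points of $\Omega_w$ where $\rho=0$; this preserves $Z$ and does not increase any $B_e$. Then replace
\[
\mu_w\ \text{ by }\ \rho\,\mu_w,
\qquad\text{and}\qquad
f_{wv}(x,y)\ \text{ by }\ \rho(x)^{-1/\Delta}f_{wv}(x,y)\quad\text{for each }v\in N(w).
\]
In the integrals defining $Z$ and $B_{wv}$, each variable from $\Omega_w$ occurs in exactly $\Delta$ factors. The powers of $\rho$ therefore cancel, and $Z$ and the $B_e$ are unchanged. We have arranged that
\[
|\mu_w|=1\qquad\text{and}\qquad Z(x)=Z\ \text{ for every }x\in\Omega_w.
\]

\noindent\textbf{Induction.}
The quantity $Z(x)$ is the partition function of $G-w$, with the measure $\mu_{v,x}:=f_{wv}(x,\cdot)\mu_v$ in place of $\mu_v$ at each $v\in N(w)$. Let $L$ be the set of neighbors of $w$ of degree $1$; these are the isolated vertices of $G-w$. Let $F$ be the set of edges with no endpoint in $N(w)$. Since $G$ is triangle-free, every edge of $G-w$ outside $F$ has the form $vu$ with $v\in N(w)$ and $u\notin N(w)$. The inductive hypothesis thus gives, for every $x$,
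\begin{equation}\label{eq:induct}
Z=Z(x)\le\prod_{e\in F}B_e\ \prod_{v\in L}|\mu_{v,x}|\ \prod_{v\in N(w)}\ \prod_{u\in N(v)\setminus\{w\}}A_{vu}(x)^{\frac1{d_u(d_v-1)}},
\end{equation}
where
\[
A_{vu}(x):=\|f_{vu}\|_{K_{d_u,d_v-1}(\mu_{v,x},\mu_u)}^{d_u(d_v-1)}=\int g_{vu}^{d_v-1}\,d\mu_{v,x}^{\otimes d_u},
\qquad
g_{vu}(\bm y):=\int\prod_{j=1}^{d_u}f_{vu}(y_j,z)\,d\mu_u(z).
\]

\noindent\textbf{Averaging.}
Let $x\sim\mu_w$, and apply Lemma~\ref{lem:local} to $f=f_{wv}$ with $b=d_v$, so that $\|f\|_{K_{b,\Delta}}=B_{wv}$. For $v\in L$, the choice $c=1$, $g\equiv1$ gives $\EE|\mu_{v,x}|\le B_{wv}$. For an edge $vu$ as above, choose $c=d_u\le\Delta$ and $g=g_{vu}$. Then $\|g\|_b=B_{vu}^{d_u}$ by \eqref{eq:oneside}, and so
\begin{equation}\label{eq:edge}
(\EE A_{vu})^{\frac1{d_u(d_v-1)}}\le B_{wv}^{\frac1{d_v-1}}B_{vu}.
\end{equation}
In particular, all these means are finite. Lemma~\ref{lem:jensen} now turns \eqref{eq:induct} into
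\[
Z\le\prod_{e\in F}B_e\ \prod_{v\in L}B_{wv}\ \prod_{v\in N(w)}\ \prod_{u\in N(v)\setminus\{w\}}B_{wv}^{\frac1{d_v-1}}B_{vu}=\prod_{e\in E}B_e,
\]
since there are $d_v-1$ choices of $u$ for each $v$. \qed

\section{Colorings}\label{sec:color}

\subsection{An inequality for complete bipartite graphs}

Let $H$ be as in Theorem~\ref{thm:color}. On an edge inside $N(w)$, fixing the color of $w$ alters the measures at both ends. The next lemma undoes one of the two alterations. The two comparisons in its proof have counterparts in \cite[Lemmas 4.6 and 4.7]{SSSZ}.

\begin{lemma}\label{lem:color}
Let $x\in\Omega$, and let $\alpha$ be a measure supported on $\{y:H(x,y)=1\}$. Let $\kappa$ be a nonzero measure, and let $\kappa'$ be a positive multiple of $H(x,\cdot)\kappa$. For integers $c\ge2$ and $n\ge1$,
\[
\|H\|_{K_{c-1,n}(\alpha,\kappa')}\le|\kappa'|^{\frac1{c-1}}\,|\kappa|^{-\frac1c}\,\|H\|_{K_{c,n}(\alpha,\kappa)}.
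\]
\end{lemma}

\begin{proof}
We may assume that $\kappa'\ne0$. Multiplying the second measure by $t$ multiplies $\|H\|_{K_{a,n}}$ by $t^{1/a}$, so we may also assume that $|\kappa|=|\kappa'|=1$. Then $\kappa'$ is either $\kappa$ itself or $\kappa$ conditioned on avoiding $x$. In both cases $\kappa'(S)\le\kappa(S)$ for every set $S$ containing $x$. If $y_1,\dots,y_{c-1}$ lie in the support of $\alpha$, then $S=\{z:\prod_iH(y_i,z)=1\}$ is such a set. Hence \eqref{eq:oneside} and \eqref{eq:mono} give
\[
\|H\|_{K_{c-1,n}(\alpha,\kappa')}\le\|H\|_{K_{c-1,n}(\alpha,\kappa)}\le\|H\|_{K_{c,n}(\alpha,\kappa)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:color}}

We follow Section~\ref{sec:proof}. After the change of measure, $\mu_{v,x}=\rho(x)^{-1/\Delta}H(x,\cdot)\mu_v$, and the edges of $G-w$ still carry $H$. So the inductive hypothesis applies. The only difference in \eqref{eq:induct} is that an edge $vu$ with both ends in $N(w)$ now contributes the single factor
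\[
\|H\|_{K_{d_u-1,d_v-1}(\mu_{v,x},\mu_{u,x})}\le A_{vu}(x)^{\frac1{d_u(d_v-1)}}\,|\mu_{u,x}|^{\frac1{d_u-1}}\,|\mu_u|^{-\frac1{d_u}},
\]
where the inequality is Lemma~\ref{lem:color}. The bound \eqref{eq:edge} still holds, since its proof did not use $u\notin N(w)$. Lemma~\ref{lem:local} with $f=f_{wu}$, $b=d_u$, $c=1$, and $g\equiv1$ gives
\[
\EE|\mu_{u,x}|\le B_{wu}\,|\mu_u|^{(d_u-1)/d_u}.
\]
After we apply Lemma~\ref{lem:jensen}, the edge $vu$ therefore contributes at most $B_{vu}B_{wv}^{1/(d_v-1)}B_{wu}^{1/(d_u-1)}$. As before, each $v\in N(w)\setminus L$ collects $B_{wv}^{1/(d_v-1)}$ from each of its $d_v-1$ edges in $G-w$. Thus $Z\le\prod_{e\in E}B_e$. \qed

\begin{remark}
The form of $H$ matters here. It was conjectured in \cite[Conjecture 1.16]{SSSZ} that \eqref{eq:hom} holds for all $G$ without isolated vertices whenever $H$ has at most one positive eigenvalue. This fails for irregular $G$.

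Let $G$ be a triangle with $0$, $1$, and $2$ pendant edges at its three vertices, which then have degrees $2,3,4$. Let $e_1=0$, and let $e_2,e_3,e_4\in\RR^2$ be unit vectors at mutual angles of $120^\circ$. For $t>0$ and $0<\epsilon<1/2$, give the color $(k,\sigma)\in\{1,2,3,4\}\times\{\pm1\}$ the weight $t^{-k^2/2}$, and set
\[
H\bigl((k,\sigma),(l,\tau)\bigr)=t^{k+l}\bigl(1-2\epsilon\sigma\tau\langle e_k,e_l\rangle\bigr).
\]
This is a rank-one matrix minus a positive semidefinite one, so it has at most one positive eigenvalue. A vertex of degree $d$ and color $(k,\sigma)$ contributes the power $t^{d^2/2-(k-d)^2/2}$. Divide both sides of \eqref{eq:hom} by $\prod_v2t^{d_v^2/2}$ and let $t\to\infty$. Only the terms with $k=d$ at every vertex survive. The signs are then uniform and independent, the triangle edges carry $1+\epsilon\sigma\tau$, and the pendant edges carry $1$. The left side tends to $1+\epsilon^3$. The right side tends to $1+O(\epsilon^4)$, since a biclique has no cycle shorter than $4$. So \eqref{eq:hom} is false for small $\epsilon$ and large $t$. This example says nothing about regular $G$.
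\end{remark}

\section{Positive semidefinite models}\label{sec:clique}

In this section $H$ is positive semidefinite. The first lemma and its proof are taken from \cite[Lemma 5.4]{SSSZ}. It plays the role of H\"older's inequality.

\begin{lemma}\label{lem:mixed}
For all measures $\lambda,\mu$ on $\Omega$ and every integer $b\ge1$,
\[
\int h_b(H(x,\cdot)\mu)\,d\lambda(x)\le h_{b+1}(\lambda)^{\frac1{b+1}}h_{b+1}(\mu)^{\frac b{b+1}}.
\]
\end{lemma}

\begin{proof}
Let $F_i$ be the partition function of $K_{b+1}$ with $\lambda$ at $i$ vertices and $\mu$ at the others. For $1\le i\le b$, fix the colors of $i-1$ vertices of the first kind and $b-i$ of the second. In $F_{i-1}$, $F_i$, and $F_{i+1}$, the sum over the last two vertices is $\langle p,Hp\rangle$, $\langle p,Hq\rangle$, and $\langle q,Hq\rangle$ respectively, for the same vectors $p,q$. Applying Cauchy--Schwarz to the form $H$, and then to the sum over the fixed colors, gives $F_i^2\le F_{i-1}F_{i+1}$. Hence $F_1^{b+1}\le F_{b+1}F_0^b$, which is the claim.
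\end{proof}

We also need an analog of \eqref{eq:mono}. For $t\ge2$, put $\|H\|_{K_t(\lambda)}=h_t(\lambda)^{1/\binom t2}$. Let $M(\Delta)$ be the statement that
\[
\|H\|_{K_2(\lambda)}\le\|H\|_{K_3(\lambda)}\le\dots\le\|H\|_{K_{\Delta+1}(\lambda)}
\]
for every nonnegative positive semidefinite $H$ and every probability measure $\lambda$. Theorem~\ref{thm:clique} follows from the next two lemmas.

\begin{lemma}\label{lem:reduce}
$M(\Delta)$ implies Theorem~\ref{thm:clique} for all graphs of maximum degree at most $\Delta$.
\end{lemma}

\begin{proof}
We use induction on $|V|$. Edgeless graphs give equality, so assume that $Z>0$ and that $w$ has maximum degree $a\ge1$. Let $\rho(x)=Z(x)/Z$ as before. For $x,x'$ in $\{\rho>0\}$ and $v\in N(w)$, put
\[
\lambda=\rho\mu_w,\qquad \mu_{v,x}=\rho(x)^{-1/a}H(x,\cdot)\mu_v,\qquad H'(x,x')=\rho(x)^{-1/a}H(x,x')\rho(x')^{-1/a}.
\]
Then $|\lambda|=1$ and $H'$ is positive semidefinite. With the measures $\mu_{v,x}$ on $N(w)$, the graph $G-w$ has partition function $Z$ for every such $x$. The inductive hypothesis and Lemma~\ref{lem:jensen} give
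\[
Z\le\prod_{v\in N(w)}\bigl(\EE_{x\sim\lambda}h_{d_v}(\mu_{v,x})\bigr)^{1/d_v}\prod_{v\notin N(w)\cup\{w\}}h_{d_v+1}(\mu_v)^{1/(d_v+1)}.
\]
Fix $v\in N(w)$ and let $b=d_v\le a$. We have $h_{b+1}(\rho^{-b/a}\lambda)=\|H'\|_{K_{b+1}(\lambda)}^{b(b+1)/2}$. Applying Lemma~\ref{lem:mixed} to $\rho^{-b/a}\lambda$ and $\mu_v$, and then using $M(\Delta)$, we get
\[
\bigl(\EE h_b(\mu_{v,x})\bigr)^{1/b}\le\|H'\|_{K_{b+1}(\lambda)}^{1/2}h_{b+1}(\mu_v)^{\frac1{b+1}}\le\|H'\|_{K_{a+1}(\lambda)}^{1/2}h_{b+1}(\mu_v)^{\frac1{b+1}}.
\]
Multiply over the $a$ neighbors of $w$, and note that
\[
\|H'\|_{K_{a+1}(\lambda)}^{a/2}=h_{a+1}(\rho^{-1}\lambda)^{\frac1{a+1}}\le h_{a+1}(\mu_w)^{\frac1{a+1}}.\qedhere
\]
\end{proof}

\begin{lemma}
$M(\Delta)$ holds for every $\Delta\ge2$.
\end{lemma}

\begin{proof}
Write $h_t=h_t(\lambda)$ and $n_t=\|H\|_{K_t(\lambda)}$. The matrix $T(x,y)=\sqrt{\lambda(x)}H(x,y)\sqrt{\lambda(y)}$ is positive semidefinite, and $\sqrt\lambda$ is a unit vector. So $h_3=\operatorname{tr}T^3\ge\langle\sqrt\lambda,T\sqrt\lambda\rangle^3=h_2^3$, which is $M(2)$.

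Now let $t\ge3$ and assume $M(t-1)$. We must show that $n_t\le n_{t+1}$. Put $\lambda_x=H(x,\cdot)\lambda$ and $m(x)=|\lambda_x|$, and note that $h_{s+1}=\EE_{x\sim\lambda}h_s(\lambda_x)$ for all $s\ge1$. Applying $M(t-1)$ to $\lambda_x/m(x)$ gives
\[
h_{t-1}(\lambda_x)\le m(x)\,h_t(\lambda_x)^{(t-2)/t},
\]
and this also holds when $m(x)=0$. By H\"older's inequality,
\[
h_t\le\|m\|_{t/2}\,h_{t+1}^{(t-2)/t}\le\|m\|_{t-1}\,h_{t+1}^{(t-2)/t}.
\]
Next, $\|m\|_{t-1}^{t-1}$ is the partition function of the star $K_{1,t-1}$. By Lemma~\ref{lem:reduce} and $M(t-1)$, it is at most $h_t^{1/t}h_2^{(t-1)/2}=(n_tn_2)^{(t-1)/2}\le n_t^{t-1}$. Hence $n_t^{t(t-1)/2}\le n_t\,n_{t+1}^{(t+1)(t-2)/2}$. Since $t(t-1)/2-1=(t+1)(t-2)/2>0$, we conclude that $n_t\le n_{t+1}$.
\end{proof}

\begin{remark}
In \cite{SSSZ}, Theorem~\ref{thm:clique} is stated for a general measure space $\Omega$, with each $\mu_v$ given by a density. That version follows from the finite one. By monotone convergence, restrict to a set of finite measure on which the densities and $H(x,x)$, and hence $H$, are bounded. Then average $H$ over the cells of finite partitions of $\Omega$, chosen so that the averages converge to $H$ in $L^1$. The averages are positive semidefinite, and both sides of the inequality converge.
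\end{remark}

\end{document}
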